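\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\mdc}{mdc}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
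\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Newton-Okounkov bodies, Rees algebras and analytic spread beyond monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Newton-Okounkov body, graded family of ideals, Rees algebra, analytic spread, integral closure, generic initial ideal}
\subjclass[2020]{13A30, 13A18, 13B22, 52A20}

\begin{abstract}
H\`a and Nguy\~{\^e}n used the Newton-Okounkov body of a graded family of monomial ideals to decide whether its Rees algebra is Noetherian and, if it is, to compute its analytic spread. We extend both theorems to arbitrary ideals in a regular local ring, and the first also to analytically irreducible domains. We then remove the Noetherian hypothesis from the second. For monomial families the limiting body gives the analytic spread. For arbitrary families no fixed valuation does, but a formula over all valuations holds when the residue field is uncountable. It fails over countable fields.
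\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the algebraic information contained in the Newton-Okounkov body of a graded family of arbitrary ideals. These convex sets originate in work of Okounkov \cite{Ok}, and their general theory was built in \cite{LM,KK12}. In local algebra they were developed by Kaveh and Khovanskii \cite{KK14} and by Cutkosky \cite{Cu}, above all as a tool for computing multiplicities.

Let $(R,\mm,\kappa)$ be a Noetherian local domain of dimension $n$, and let $\I=\{I_k\}_{k\in\NN}$ be a graded family of nonzero ideals. Its \emph{Rees algebra} and \emph{analytic spread} are
$$\R(\I)=\bigoplus_{k\ge0}I_kt^k\quad\text{and}\quad \ell(\I)=\dim \R(\I)/\mm\R(\I).$$
We call $\I$ \emph{Noetherian} if $\R(\I)$ is. A valuation $v$ with values in $\ZZ^n$ determines the \emph{Newton-Okounkov body} and the \emph{limiting body}
$$\Delta(\I)=\overline{\bigcup_{k\ge1}\frac1k\,v(I_k)}\quad\text{and}\quad\C(\I)=\bigcup_{c\ge1}\frac1c\,\Delta(I_c),$$
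where $\Delta(I)$ denotes the body of the family of powers of $I$. For a monomial ideal and a valuation given by a monomial order, $\Delta(I)$ is the Newton polyhedron $\NP(I)$.

H\`a and Nguy\~{\^e}n proved two theorems about graded families of \emph{monomial} ideals. By \cite[Theorem 3.4]{HN}, such a family is Noetherian exactly when $\Delta(\I)=\frac1c\NP(I_c)$ for some $c$, or equivalently when $\C(\I)$ is a polyhedron. By \cite[Theorem 4.1]{HN}, which extends a result of Bivi\`a-Ausina \cite{BA}, a Noetherian family satisfies $\ell(\I)=\mdc(\Delta(\I))+1$, where $\mdc$ is the largest dimension of a compact face. Both proofs use that a Newton polyhedron determines the integral closure of a monomial ideal.

We work with two kinds of valuations. The first are the \emph{good} valuations of \cite{KK14}. They cover initial ideals of homogeneous ideals for every monomial order. The second are the valuations of \emph{transversal flags}, that is, of sufficiently general regular systems of parameters. Every graded family in a regular local ring has a transversal flag after completion, and completion changes neither $\ell(\I)$ nor the Noetherian property. Our first main result is the following.

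\medskip

\noindent\textbf{Theorem \ref{thm.Noeth}.} Let $R$ be analytically irreducible, let $\I$ be a graded family of nonzero ideals, and set $\overline\I=\{\overline{I_k}\}_{k\in\NN}$. Let $v$ be a good valuation or, if $R$ is regular, the valuation of a flag transversal to $\I$. The following are equivalent:
\begin{enumerate}
\item $\Delta(\I)=\frac1c\Delta(I_c)$ for some $c\ge1$.
\item There is $c\ge1$ with $\overline{I_{ck}}=\overline{I_c^k}$ for all $k$.
\item $\R(\overline\I)$ is Noetherian.
\item $\R(\I)$ is Noetherian.
\end{enumerate}
These conditions hold whenever $\C(\I)$ is a polyhedron.

\medskip

Some hypothesis on $v$ is necessary, already for $\mm$-primary ideals in two variables (Example \ref{ex.node}). The key step is that the body of a single valuation detects integral dependence of arbitrary ideals (Theorem \ref{thm.Rees}). For $\mm$-primary ideals this follows from the Volume $=$ Multiplicity formula and Rees's multiplicity theorem; see \cite{BLQ} for $\mm$-primary filtrations. For homogeneous ideals, Das, Roy and Trivedi \cite{DRT} detect integral dependence by density functions, which are volumes of slices of a Newton-Okounkov body \cite{DT}. Bodies of non-monomial families are also applied to regularity in \cite{HNN} and to resurgence in \cite{Hu}.

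The body of a non-monomial family may have a curved boundary. We therefore let $\mdc(P)$ be the Hausdorff dimension of the union of the bounded faces of a convex set $P$. For polyhedra this is the invariant of \cite{HN}.

\medskip

\noindent\textbf{Theorem \ref{thm.AS}.} Let $R$ be regular, let $\I$ be a Noetherian graded family of nonzero ideals, and set $\ell=\ell(\I)$.
\begin{enumerate}
\item If $v$ is a good valuation that respects the monomials, then $\ell\le\mdc(\Delta(\I))+1$.
\item If $v$ is the valuation of a flag transversal to $\I$, then $\Delta(\I)=\Delta'\times\RR_{\ge0}^{n-\ell}$ for some $\Delta'\subseteq\RR^\ell_{\ge0}$, and
$$\ell=\mdc(\Delta(\I))+1.$$
\end{enumerate}

\medskip

To our knowledge this is new even for the powers of one homogeneous ideal. In that case it says that the analytic spread is the number of coordinates on which the limiting shape of the generic initial ideals depends. Mayes \cite{May} computed this shape for complete intersections. The inequality in (1) can be strict (Example \ref{ex.strict}).

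For non-Noetherian families the formula fails even in the monomial case \cite[Example 4.3]{HN}. Cutkosky and Sarkar \cite{CS} proved that $\ell(\I)\le n$ for filtrations, and more is known for divisorial filtrations \cite{Cu26}. We give exact formulas. In the monomial case the failure is caused only by passing from $\C(\I)$ to its closure.

\medskip

\noindent\textbf{Theorem \ref{thm.monomial}.} Every graded family $\I$ of nonzero monomial ideals satisfies
$$\ell(\I)=\mdc(\C(\I))+1.$$

\medskip

Theorems \ref{thm.AS} and \ref{thm.monomial} have no common generalization of the same form, because two families with the same generic initial ideals can have different analytic spreads (Example \ref{ex.two}). One has to vary the valuation. Let $\Lambda_v(\I)$ be the lowest face of the set $\bigcup_k\frac1kv(I_k)$, in the sense of Definition \ref{def.lowest}.

\medskip

\noindent\textbf{Theorem \ref{thm.general}.} Let $\I$ be a graded family of nonzero ideals in a Noetherian local domain $R$, and let $v$ range over all valuations dominating $R$. Then
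$$\ell(\I)\le\max_v\dim\Lambda_v(\I)+1,$$
with equality if $\kappa$ is uncountable or $\I$ is Noetherian.

\medskip

Over every countable field and in every dimension $n\ge4$, there is a family of $\mm$-primary ideals for which the left side is at most $2$ and the right side is $n-1$ (Example \ref{ex.countable}). We leave open whether Theorems \ref{thm.Noeth} and \ref{thm.AS}(1) hold for non-transversal flags when the ideals are not homogeneous (Question \ref{q.flags}).

The paper is organized as follows. Section \ref{sec.prel} fixes notation and lists the results that we quote. In Section \ref{sec.Noeth} we show that a condition imposed by a divisorial valuation removes a definite amount of volume from a bounded part of the body, and we deduce Theorem \ref{thm.Noeth}. Producing a volume gap from a divisorial valuation is an idea used in \cite{FKL,BLQ}, and truncating by powers of $\mm$ follows \cite{Cu}. In Section \ref{sec.AS} we compare the rate at which this gap shrinks with the size of the bounded faces. This gives the inequality in Theorem \ref{thm.AS}, and the equality then follows by hyperplane sections. Section \ref{sec.nonNoeth} treats non-Noetherian families.

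\section{Preliminaries}\label{sec.prel}

Unless stated otherwise, $(R,\mm,\kappa)$ is a Noetherian local domain of dimension $n\ge1$ with fraction field $K$. Length is denoted by $\lambda$, and $\ord(f)$ is the $\mm$-adic order of $f$. A \emph{graded family} consists of nonzero ideals $I_k$ with $I_0=R$ and $I_pI_q\subseteq I_{p+q}$. For $a,b\in\RR^n$ we set $|a|=\sum|a_i|$, and $a\le b$ refers to the componentwise order. We write $B_C=\{a:|a|\le C\}$, and $e_1,\dots,e_n$ are the unit vectors.

\begin{definition}
A \emph{full valuation} is a surjective valuation $v:K^*\to\ZZ^n$, for some total group order $\prec$ on $\ZZ^n$, that dominates $R$ and has residue field $\kappa$. We set $v(I)=\{v(f):0\ne f\in I\}$ and define $\Delta(\I)$, $\Delta(I)$ and $\C(\I)$ as in the introduction.
\end{definition}

\begin{lemma}\label{lem.basic}
Let $v$ be a full valuation, $I$ a nonzero ideal and $\I$ a graded family.
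\begin{enumerate}
\item $\Delta(\I)$ is convex, $\Delta(R)$ is a cone, and $\Delta(\I)+\Delta(R)\subseteq\Delta(\I)\subseteq\Delta(R)$.
\item $\Delta(I^k)=k\Delta(I)$ and $\frac1c\Delta(I_c)\subseteq\frac1{ck}\Delta(I_{ck})\subseteq\Delta(\I)$ for $c,k\ge1$.
\item $v(\overline{I^k})\subseteq k\Delta(I)$. Hence $\Delta(\I)=\Delta(I)$ if $I^k\subseteq I_k\subseteq\overline{I^k}$ for all $k$.
\item If $Q$ is a compact convex subset of the interior of $\Delta(\I)$, then $kQ\cap\ZZ^n\subseteq v(I_k)$ for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by taking products and powers of elements. If $f\in\overline{I^k}$, there is $h\ne0$ with $hf^m\in I^{km}$ for all $m$, and letting $m\to\infty$ gives (3). Part (4) is the approximation theorem \cite[Theorem 1.6]{KK12} for the semigroup $\{(a,k):a\in v(I_k)\}$, which generates the group $\ZZ^{n+1}$.
\end{proof}

\begin{definition}
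A full valuation $v$ is \emph{good} if there is $C_0$ such that $|v(f)|\le C_0\ord(f)$ for all nonzero $f\in R$. If $R$ is regular, $v$ \emph{respects the monomials} if $v(R)=\NN^n$ and $v(x_i)=e_i$ for a regular system of parameters $x_1,\dots,x_n$.
\end{definition}

The good valuations of \cite{KK14} are good in this sense.

\begin{example}\label{ex.order}
Fix a monomial order on $\kk[x_1,\dots,x_n]$, and let $R$ be the localization at the origin. Let $v(f)$ be the leading exponent of the lowest degree form of $f$. Then $v$ is good and respects the monomials. If $I$ is homogeneous, $v(IR)$ is the set of exponents of $\ini(I)$. Localizing a family of homogeneous ideals affects neither $\ell(\I)$ nor the Noetherian property, so we use the same notation in the graded setting.
\end{example}

\begin{definition}
Let $R$ be regular. A \emph{flag} is a regular system of parameters $x_1,\dots,x_n$. Set $R_i=R/(x_{i+1},\dots,x_n)$. The valuation of the flag is defined recursively by
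$$v(f)=\big(v'(f/x_n^j \bmod x_n),\,j\big),$$
where $x_n^j$ is the largest power of $x_n$ dividing $f$ and $v'$ is the valuation of the induced flag of $R_{n-1}$.

The flag is \emph{transversal} to a nonzero ideal $I$ if, for $2\le i\le n$ and $k\ge1$, the element $x_i$ lies in no nonmaximal associated prime of $R_i/I^kR_i$. It is transversal to $\I$ if it is transversal to every $I_k$.
\end{definition}

The valuation of a flag is full and respects the monomials, but it is not good for $n\ge2$. For every ideal $\fb$ we have
\begin{equation}\label{eq.rows}
v(\fb)=\{(a',j):j\in\NN,\ a'\in v'(\fb_{[j]})\},\quad\text{where }\fb_{[j]}=(\fb:x_n^j)R_{n-1}.
\end{equation}
If $n\ge2$ and the flag is transversal to $I$, then $(x_n)$ is not a minimal prime of $I$. So $IR_{n-1}\ne0$, and the induced flag is transversal to this ideal.

\begin{remark}\label{rmk.exist}
A flag transversal to $\I$ exists if $R$ is complete or $\kappa$ is uncountable. Choosing $x_n,x_{n-1},\dots$ in turn, we only need an element of $\mm\setminus\mm^2$ outside countably many nonmaximal primes. In the complete case Baire's theorem provides one. In the uncountable case, take generators $y_1,\dots,y_n$ of $\mm$ and consider $\sum c^{i-1}y_i$, with $c$ running through lifts of the elements of $\kappa$. By Vandermonde's determinant, a nonmaximal prime contains fewer than $n$ of these elements.

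Passing to $\widehat R$ does not change $\R(\I)/\mm\R(\I)$. By faithful flatness it does not affect the finite generation of $\R(\I)$ either.
\end{remark}

\begin{definition}
A \emph{face} of a convex set $P$ is a convex subset $F$ that contains every segment of $P$ whose relative interior meets $F$. Let $\partial_bP$ be the union of the bounded faces. We define $\mdc(P)$ as the Hausdorff dimension of $\partial_bP$, with $\mdc(P)=-1$ if $\partial_bP=\emptyset$.
\end{definition}

If $P$ has countably many faces, $\mdc(P)$ is the largest dimension of a bounded face.

\begin{lemma}\label{lem.minimal}
Let $P\subseteq\RR^n_{\ge0}$ be convex with $P+\RR^n_{\ge0}\subseteq P$. Then $\partial_bP$ is the set of points of $P$ that are minimal for $\le$.
\end{lemma}

\begin{proof}
Let $F$ be the smallest face containing $p\in P$, so that $p$ lies in the relative interior of $F$. If $p-w\in P$ with $0\ne w\ge0$, then $F$ contains $p+\RR_{\ge0}w$. Conversely, if $F$ is unbounded, then $\overline F$ has a nonzero recession direction $w\ge0$, and $p-\delta w\in F$ for small $\delta>0$.
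\end{proof}

A \emph{divisorial valuation} will mean a valuation $u:K^*\to\ZZ$ that dominates $R$ and whose residue field has transcendence degree $n-1$ over $\kappa$. We write $u(I)$ for the least value of such a $u$ on $I$. We use the following known results.

\begin{enumerate}
\item[(K1)] If $\I$ is Noetherian, there is $c$ with $I_{ck}=I_c^k$ for all $k$ \cite[Theorem 2.1]{HHT}. Then $\R(\I)$ is finite over its direct summand $R[I_ct^c]$, so $\ell(\I)=\ell(I_c)$.
\item[(K2)] If $R$ is analytically unramified, then $\bigoplus_k\overline{I^k}t^k$ is a finite $R[It]$-module (Rees; \cite[Corollary 9.2.1]{HS}).
\item[(K3)] We have $\overline I=\bigcap_N\overline{I+\mm^N}$. If $R$ is formally equidimensional, the Rees valuations of an $\mm$-primary ideal are divisorial \cite[Corollary 6.8.5 and Section 10.4]{HS}.
\item[(K4)] If $R$ is formally equidimensional and $\ell(I)<n$, then $\mm\notin\Ass(R/\overline{I^k})$ for all $k$ (McAdam; \cite[Theorem 5.4.6]{HS}).
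\item[(K5)] For every ideal $I$ there is $e$ with $\mm^{ek}(I^k:\mm^\infty)\subseteq I^k$ for all $k$. This follows from Swanson's linear bound on primary decompositions of powers \cite{Sw}.
\end{enumerate}

\section{Newton-Okounkov body and Noetherian Rees algebras}\label{sec.Noeth}

In this section we extend the Noetherian criterion of \cite{HN} to arbitrary ideals. The bodies are unbounded, so a difference between two ideals could escape to infinity and be invisible in the limit. The first two lemmas exclude this. The first is a local form of the argument of Bayer and Stillman \cite{BS} for the reverse lexicographic order.

\begin{lemma}\label{lem.linear}
Let $v$ be the valuation of a flag transversal to $J$. There is $C$ such that, for all $k\ge1$, the ball $B_{Ck}$ contains
\begin{enumerate}
\item the set $v(J^k:\mm^\infty)\setminus v(J^k)$, and
\item every element of $v(J^k)$ that is minimal for $\le$.
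\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$, $S=R_{n-1}$ and $\fs=J^k:\mm^\infty$. Transversality gives $\fs:x_n=\fs$, so $\fs_{[j]}=\fs S$ for all $j$. Moreover,
$$J^kS\subseteq (J^k)_{[j]}\subseteq\fs S\subseteq J^kS:\mm^\infty,$$
and by (K5) the middle inclusion is an equality for $j\ge ek$. If $(a',j)\in v(\fs)\setminus v(J^k)$, then \eqref{eq.rows} shows that $j<ek$ and $a'\in v'(J^kS:\mm^\infty)\setminus v'(J^kS)$. So (1) follows by induction.

Let $(a',j)$ be minimal in $v(J^k)$. If $j=0$, then $a'$ is minimal in $v'(J^kS)$ and induction applies. If $j>0$, then $(a',j-1)\in v(\fs)\setminus v(J^k)$ and (1) applies.
\end{proof}

\begin{lemma}\label{lem.count}
Let $J\ne0$, and let $v$ be good or the valuation of a flag transversal to $J$. For every $N\ge1$ there is $C$ with the following property. If $k\ge1$ and $\fa$ is an ideal with $J^k\cap\mm^{Nk}\subseteq\fa\subseteq J^k$, then $v(J^k)\setminus v(\fa)$ lies in $B_{Ck}$ and has exactly $\lambda(J^k/\fa)$ elements.
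\end{lemma}

\begin{proof}
Suppose that $v$ is good. Elements of $J^k\setminus\fa$ have order less than $Nk$. Their values therefore form a finite subset $\{a_1\prec\dots\prec a_s\}$ of $B_{C_0Nk}$, and this set contains $v(J^k)\setminus v(\fa)$. Let $M_i$ be the image in $J^k/\fa$ of $\{f\in J^k:v(f)\succeq a_i\}$, and put $M_{s+1}=0$. Since $v$ has residue field $\kappa$, the quotient $M_i/M_{i+1}$ has length $0$ if $a_i\in v(\fa)$ and length $1$ otherwise. As $M_1=J^k/\fa$, the count follows.

Now let $v$ come from a transversal flag, and let $C_1$ be the constant of Lemma \ref{lem.linear}. If $a\in v(J^k)$ and $|a|\ge(C_1+N)k$, then $a=v(x^bf)$ with $f\in J^k$ and $|b|\ge Nk$. Hence $a\in v(\fa)$, which gives the bound.

For the count, let $\fa\subseteq\fb$ be any ideals with $\lambda(\fb/\fa)<\infty$. Filter $\fb/\fa$ by the images of $\fb\cap(x_n^j)$. These vanish for $j\gg0$ by the Artin--Rees lemma, and the successive quotients are $\fb_{[j]}/\fa_{[j]}$. Equation \eqref{eq.rows} and induction on $n$, starting from a field, give $\lambda(\fb/\fa)=\#(v(\fb)\setminus v(\fa))$.
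\end{proof}

The next estimate is used for both the Noetherian criterion and the analytic spread.

\begin{proposition}\label{prop.gap}
Let $J$ and $v$ be as in Lemma \ref{lem.count}, and let $u$ be a divisorial valuation. Let $f_1,\dots,f_r\in J$, with $r\ge1$, satisfy $u(f_i)=u(J)$. Assume that the $u$-residues of $f_2/f_1,\dots,f_r/f_1$ are algebraically independent over $\kappa$. For $0<\eps\le1$, let $\A^\eps=\{\fa_k\}$ be the graded family
$$\fa_k=\{f\in J^k: u(f)\ge k(u(J)+\eps)\}.$$
Then there are constants $C,\gamma>0$, independent of $\eps$, such that
$$\vol\big((B_C\cap\Delta(J))\setminus\Delta(\A^\eps)\big)\ge\gamma\,\eps^{n-r+1}.$$
\end{proposition}

\begin{proof}
Complete the given residues to a transcendence basis by residues of fractions $g_1/g_0,\dots,g_{n-r}/g_0$. We may take all $g_i$ in $\mm$, with a common value $u(g_i)=d>0$. Fix $k$ and $j$, and consider the products $f^\alpha g^\beta\in J^k$ with $|\alpha|=k$ and $|\beta|=j$. They have value $ku(J)+jd$. After division by $f_1^kg_0^j$, their residues are distinct monomials in the transcendence basis. So they are linearly independent over $\kappa$ modulo elements of larger value. Summing over $0\le j<\eps k/d$ gives
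$$\lambda(J^k/\fa_k)\ge\binom{k+r-1}{r-1}\sum_{0\le j<\eps k/d}\binom{j+n-r}{n-r}=\gamma\,\eps^{n-r+1}k^n+o(k^n),$$
where $\gamma^{-1}=(r-1)!\,(n-r+1)!\,d^{\,n-r+1}$.

With $N=u(J)+1$ we have $J^k\cap\mm^{Nk}\subseteq\fa_k$. Let $C$ be given by Lemma \ref{lem.count}, and let $Q$ be a compact convex subset of $B_C$ lying in the interior of $\Delta(\A^\eps)$. By Lemmas \ref{lem.count} and \ref{lem.basic}(4), for $k\gg0$ the length $\lambda(J^k/\fa_k)$ is at most the number of lattice points in $k(B_C\cap\Delta(J))\setminus kQ$. Hence
$$\gamma\,\eps^{n-r+1}\le\vol(B_C\cap\Delta(J))-\vol(Q).$$
The supremum of $\vol(Q)$ is $\vol(B_C\cap\Delta(\A^\eps))$, and the assertion follows.
\end{proof}

\begin{theorem}\label{thm.Rees}
Let $R$ be analytically irreducible and let $I\subseteq J$ be nonzero ideals. Let $v$ be good or the valuation of a flag transversal to $J$. Then $\Delta(I)=\Delta(J)$ if and only if $J\subseteq\overline I$.
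\end{theorem}

\begin{proof}
If $J\subseteq\overline I$, apply Lemma \ref{lem.basic}(3). Otherwise, (K3) gives $N$ with $J\not\subseteq\overline{I+\mm^N}$. Some Rees valuation $u$ of $I+\mm^N$ then satisfies $u(J)<u(I+\mm^N)\le u(I)$, and $u$ is divisorial. Apply Proposition \ref{prop.gap} with $r=1$ and $\eps=1$. Since $u(I)\ge u(J)+1$, we have $I^k\subseteq\fa_k$ for all $k$. Thus $\Delta(I)\subseteq\Delta(\A^1)\subsetneq\Delta(J)$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm.Noeth}
Let $R$ be analytically irreducible, let $\I$ be a graded family of nonzero ideals, and set $\overline\I=\{\overline{I_k}\}_{k\in\NN}$. Let $v$ be a good valuation or, if $R$ is regular, the valuation of a flag transversal to $\I$. The following are equivalent:
\begin{enumerate}
\item $\Delta(\I)=\frac1c\Delta(I_c)$ for some $c\ge1$.
\item There is $c\ge1$ with $\overline{I_{ck}}=\overline{I_c^k}$ for all $k$.
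\item $\R(\overline\I)$ is Noetherian.
\item $\R(\I)$ is Noetherian.
\end{enumerate}
Conditions (1) and (2) hold for the same integers $c$. All four conditions hold whenever $\C(\I)$ is a polyhedron.
\end{theorem}

\begin{proof}
Assume (1). For $k\ge1$, Lemma \ref{lem.basic}(2) gives
$$k\Delta(I_c)=\Delta(I_c^k)\subseteq\Delta(I_{ck})\subseteq ck\Delta(\I)=k\Delta(I_c).$$
Theorem \ref{thm.Rees}, applied to $I_c^k\subseteq I_{ck}$, yields (2). Conversely, assume (2) and let $0\ne f\in I_k$. Then $f^c\in\overline{I_c^k}$, so $v(f)/k\in\frac1c\Delta(I_c)$ by Lemma \ref{lem.basic}(3). This gives (1).

The remaining equivalences are proved along the lines of \cite{HN}. Assume (2), and let $\J=\{J_k\}$ be $\I$ or $\overline\I$. The Veronese subring $W=\bigoplus_kJ_{ck}t^{ck}$ lies between $R[I_ct^c]$ and $\bigoplus_k\overline{I_c^k}t^{ck}$, so it is Noetherian by (K2). For $0<i<c$, choose $0\ne g\in J_{c-i}$. Multiplication by $gt^{c-i}$ embeds the $W$-module $\bigoplus_kJ_{ck+i}t^{ck+i}$ in $W$. Hence $\R(\J)$ is a finite $W$-module, which proves (3) and (4). By (K1), condition (4) implies (2). So does (3), because $\overline{I_{ck}}=(\overline{I_c})^k$ implies $\overline{I_{ck}}\subseteq\overline{I_c^k}$.

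Finally, suppose that $\C(\I)$ is a polyhedron. Write it as the sum of a polytope and its recession cone. The cone lies in $\Delta(R)$, because $\C(\I)$ does. By Lemma \ref{lem.basic}(2), the vertices of the polytope lie in $\frac1c\Delta(I_c)$ for a common $c$. Lemma \ref{lem.basic}(1) now gives $\C(\I)=\frac1c\Delta(I_c)$, and (1) follows by taking closures.
\end{proof}

For monomial families, Example \ref{ex.order} recovers \cite[Theorem 3.4]{HN}, since every $\Delta(I_c)$ is then a polyhedron. We claim no converse to the last assertion in general: bodies of finitely generated algebras need not be polyhedral \cite{KLM}.

The theorem does not hold for all full valuations.

\begin{example}\label{ex.node}
Let $R=\kk[x,y]_{(x,y)}$ with $\operatorname{char}\kk\ne2$, and let $p=y^2-x^2-x^3$. Parametrize the curve $p=0$ by $x=s^2-1$ and $y=s(s^2-1)$, and let $o_\pm$ be the order of vanishing at $s=\pm1$. For $f=p^jg$ with $p\nmid g$, set $v(f)=(j,o_+(g))$. This is a full valuation for the lexicographic order, and $\Delta(R)=\RR^2_{\ge0}$. Put $q=x(x+y)$ and
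$$I_k=(p,q)^k+\mm^{2k+1}\subseteq\mm^{2k}.$$
If $v(f)=(j,i)$, then $2j+i\ge\ord(f)$. Since $v(p)=(1,0)$ and $v(q)=(0,2)$, it follows that
$$\Delta(\I)=\C(\I)=\Delta(I_1)=\{(j,i)\in\RR^2_{\ge0}:2j+i\ge2\}.$$
On the other hand, $o_-(p)=\infty$ and $o_-(q)=3$, so the least value of $o_-$ on $I_k$ is $2k+1$ for $k\ge1$. Thus $I_{2c}\ne I_c^2$ for every $c\ge1$, and $\I$ is not Noetherian.
\end{example}

\section{Newton-Okounkov body and the analytic spread of Noetherian families}\label{sec.AS}

In this section $R$ is regular. We begin with a convex-geometric estimate that will be compared with Proposition \ref{prop.gap}. We write $\HH^r$ for $r$-dimensional Hausdorff measure.

\begin{lemma}\label{lem.convex}
Let $P\subseteq\RR^n_{\ge0}$ be a nonempty closed convex set with $P+\RR^n_{\ge0}\subseteq P$, and put
$$P_\eps=\{p+w:p\in P,\ w\ge0,\ |w|\ge\eps\}.$$
If $\HH^r(\partial_bP)=0$ for an integer $0\le r<n$, then for every $C$,
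$$\vol\big((B_C\cap P)\setminus P_\eps\big)=O(\eps^{n-r+1})\quad\text{as }\eps\to0.$$
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\dots,n\}$, let $\pi_T:\RR^n\to\RR^m$ forget the coordinates in $T$, where $m=n-\#T$. For $b\in\RR^m$, let $F_{T,b}$ be the set of points $p\in B_C\cap P$ with $\pi_T(p)=b$ that minimize $|\cdot|$ on $\{q\in P:\pi_T(q)\le b\}$. This set is compact and convex, and it lies in $\partial_bP$ by Lemma \ref{lem.minimal}. Put
$$Z_T=\bigcup_b\{p+w:p\in F_{T,b},\ \pi_T(w)=0,\ |w|\le\eps\}.$$
The minimum value in the definition of $F_{T,b}$ is lower semicontinuous in $b$. So $\bigcup_bF_{T,b}$ is a Borel set, and $Z_T$ is analytic and hence measurable.

We claim that the sets $Z_T$ cover $(B_C\cap P)\setminus P_\eps$. Given a point $a$ of this set, choose $p$ minimizing $|\cdot|$ on $\{q\in P:q\le a\}$. Then $|a-p|<\eps$. Let $T=\{i:p_i<a_i\}$ and $b=\pi_T(a)=\pi_T(p)$. Near $p$, the conditions $q\le a$ and $\pi_T(q)\le b$ agree. A local minimum of a linear function on a convex set is global, so $p\in F_{T,b}$ and $a\in Z_T$.

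It remains to bound $\vol(Z_T)$. If $m>r$, then $\pi_T(\partial_bP)$ is a null set, and so is $Z_T$. Let $m\le r$. Eilenberg's inequality \cite[Theorem 7.7]{Mat} bounds the upper integral of $b\mapsto\HH^{r-m}(\partial_bP\cap\pi_T^{-1}(b))$ by a constant multiple of $\HH^r(\partial_bP)=0$. So for almost all $b$, the convex set $F_{T,b}$ is empty or has dimension at most $r-m-1$. The fiber of $Z_T$ over $b$ is the $\eps$-neighborhood of $F_{T,b}$ in a space of dimension $n-m$. For $\eps\le1$ its volume is at most $C'\eps^{(n-m)-(r-m-1)}=C'\eps^{n-r+1}$, where $C'$ depends only on $n$ and $C$. The fiber is empty unless $|b|\le C$, so Fubini's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{thm.AS}
Let $R$ be regular, let $\I$ be a Noetherian graded family of nonzero ideals, and set $\ell=\ell(\I)$.
\begin{enumerate}
\item If $v$ is a good valuation that respects the monomials, then $\ell\le\mdc(\Delta(\I))+1$.
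\item If $v$ is the valuation of a flag transversal to $\I$, then $\Delta(\I)=\Delta'\times\RR_{\ge0}^{n-\ell}$ for some $\Delta'\subseteq\RR^\ell_{\ge0}$, and $\ell=\mdc(\Delta(\I))+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $c$ as in (K1) and put $J=I_c$ and $P=\Delta(J)$. Then $\ell=\ell(J)$, so $1\le\ell\le n$, and $\Delta(\I)=\frac1cP$. We first prove that, in both cases,
\begin{equation}\label{eq.lower}
\HH^{\ell-1}(\partial_bP)>0.
\end{equation}

The closed fiber of $\Proj R[Jt]$ has dimension $\ell-1$. Let $O\subseteq K$ be the local ring of $\Proj R[Jt]$ at the generic point of a component of this dimension. Its residue field has transcendence degree $\ell-1$ over $\kappa$. Since $R$ is universally catenary, $O$ is formally equidimensional and $\dim O=n-\ell+1$. By (K3), a Rees valuation $u$ of the maximal ideal of $O$ has residual transcendence degree $n-\ell$ over $O$. Hence $u$ is a divisorial valuation of $R$.

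Choose $f_1\in J$ with $JO=f_1O$. The residue field of $O$ is generated over $\kappa$ by the residues of $f/f_1$ with $f\in J$. So there are $f_2,\dots,f_\ell\in J$ for which these residues are algebraically independent. Proposition \ref{prop.gap} therefore applies with $r=\ell$.

If $f\in J^k$ and $b\in\NN^n$ satisfies $|b|\ge\eps k$, then $x^bf\in\fa_k$. The points $(v(f)+b)/k$ obtained in this way are dense in $P_\eps$, so $P_\eps\subseteq\Delta(\A^\eps)$. Consequently
$$\vol\big((B_C\cap P)\setminus P_\eps\big)\ge\gamma\,\eps^{n-\ell+1}\quad\text{for }0<\eps\le1.$$
If \eqref{eq.lower} failed, Lemma \ref{lem.convex} would make the left side $O(\eps^{n-\ell+2})$. This proves \eqref{eq.lower}, and with it $\mdc(P)\ge\ell-1$.

Now let $v$ come from a transversal flag, and suppose that $\ell<n$. Put $S=R_{n-1}$ and $\fs_k=J^k:\mm^\infty$. By (K4) we have $J^k\subseteq\fs_k\subseteq\overline{J^k}$, and hence $J^kS\subseteq\fs_kS\subseteq\overline{J^kS}$. By Lemma \ref{lem.basic}(3), the graded families $\{\fs_k\}$ and $\{\fs_kS\}$ have bodies $\Delta(J)$ and $\Delta(JS)$. Transversality gives $\fs_k:x_n=\fs_k$, so $v(\fs_k)=v'(\fs_kS)\times\NN$ by \eqref{eq.rows}. It follows that
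$$\Delta(J)=\Delta(JS)\times\RR_{\ge0}.$$
The fiber ring of $JS$ is a quotient of that of $J$, so $\ell(JS)\le\ell$. We can therefore repeat the argument until we reach $R_\ell$, and we obtain $P=\Delta(JR_\ell)\times\RR^{n-\ell}_{\ge0}$. This is trivially true also when $\ell=n$.

By Lemma \ref{lem.minimal}, $\partial_bP=\partial_b\Delta(JR_\ell)\times\{0\}$. This set lies in the boundary of a convex subset of $\RR^\ell$, so $\mdc(P)\le\ell-1$.
\end{proof}

For a family $\I$ of homogeneous ideals, write $\gin\I=\{\gin(I_k)\}_{k\in\NN}$, taken in the reverse lexicographic order. The body $\Delta(\gin\I)$ is the limiting shape studied in \cite{May}.

\begin{corollary}
Let $\kk$ be uncountable and let $\I$ be a graded family of nonzero homogeneous ideals in $\kk[x_1,\dots,x_n]$. Then $\I$ is Noetherian if and only if $\Delta(\gin\I)=\frac1c\Delta(\gin\{I_c^k\}_{k})$ for some $c$. In that case $\ell(\I)=\mdc(\Delta(\gin\I))+1$, and this is the least $r\ge1$ for which $\Delta(\gin\I)$ has the form $\Delta'\times\RR^{n-r}_{\ge0}$.
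\end{corollary}

\begin{proof}
Choose linear forms $x_n,\dots,x_1$ one at a time, avoiding countably many proper closed subsets at each step. We can arrange that they form a transversal flag and that $\ini(I_c^k)=\gin(I_c^k)$ for all $c$ and $k$. On homogeneous ideals, the valuation of the flag gives the exponents of the reverse lexicographic initial ideal. Now apply Theorems \ref{thm.Noeth} and \ref{thm.AS}. For the last assertion, note that a product of the stated form has $\mdc\le r-1$.
\end{proof}

The inequality in Theorem \ref{thm.AS}(1) can be strict.

\begin{example}\label{ex.strict}
Let $I=(xz+y^2,\,yz)\subseteq\kk[x,y,z]$, with the lexicographic order $x>y>z$. This is a complete intersection, so $\ell(I)=2$. We have $J=(xz,yz,y^3)\subseteq\ini(I)$. The relations $yT_1-xT_2$ and $zT_3-y^2T_2$ define the Rees algebra of $J$. Indeed, they define a complete intersection on which $y$ is a nonzerodivisor and which becomes a domain after inverting $y$. So the Rees algebras of $I$ and $J$ both have the bigraded Hilbert series
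$$\frac{1-s^4t}{(1-s)^3(1-s^2t)^2}.$$
Hence $\ini(I^k)=J^k$ for all $k$, and $\Delta(I)=\NP(J)$. This polyhedron has a compact facet with normal $(1,1,2)$. Thus $\mdc(\Delta(I))+1=3$.
\end{example}

Homogeneous ideals are covered by Example \ref{ex.order} for all coordinates and all monomial orders. For other ideals our proofs need Lemma \ref{lem.count}, and we have not settled the following.

\begin{question}\label{q.flags}
Do Theorems \ref{thm.Noeth} and \ref{thm.AS}(1) hold for the valuation of every flag of a regular local ring, transversal or not?
\end{question}

\section{Analytic spread of non-Noetherian families}\label{sec.nonNoeth}

We now drop the Noetherian hypothesis. We start with monomial ideals in $\kk[x_1,\dots,x_n]$, for which $\C(\I)=\bigcup_k\frac1k\NP(I_k)$.

\begin{theorem}\label{thm.monomial}
Every graded family $\I$ of nonzero monomial ideals satisfies
$$\ell(\I)=\mdc(\C(\I))+1.$$
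Here $\C(\I)$ has countably many faces, so $\mdc(\C(\I))$ is the largest dimension of a bounded face.
\end{theorem}

\begin{proof}
We have $\R(\I)=\kk[\Gamma]$, where $\Gamma=\{(a,k):x^a\in I_k\}$. Call a submonoid $\Phi\subseteq\Gamma$ a \emph{face} if $\gamma+\gamma'\in\Phi$ implies $\gamma,\gamma'\in\Phi$ for $\gamma,\gamma'\in\Gamma$.

Let $\pp$ be a prime containing $\mm\R(\I)$. The exponents of the monomials outside $\pp$ form a face $\Phi$ that contains no $(e_i,0)$, and $\R(\I)/\pp$ is a quotient of $\kk[\Phi]$. Conversely, for every such face, $\kk[\Phi]$ is a quotient of $\R(\I)/\mm\R(\I)$. The dimension of $\kk[\Phi]$ is the rank of $\Phi$: it is at most the transcendence degree, and at least the dimension of the localization $\kk[\ZZ\Phi]$. So $\ell(\I)$ is the largest rank of a face of $\Gamma$ containing no $(e_i,0)$.

Let $G$ be the convex cone generated by $\Gamma$, without taking its closure. Its slice at height $1$ is $\C(\I)$. If $F$ is a nonempty face of $G$, then $F\cap\Gamma$ is a face of $\Gamma$ that generates $F$. Conversely, let $\Phi$ be a face of $\Gamma$. Consider a relation $\sum\alpha_i\gamma_i=\sum\beta_j\phi_j$ with $\gamma_i\in\Gamma$, $\phi_j\in\Phi$ and positive real coefficients. It can be replaced by one with positive integer coefficients, so all $\gamma_i$ lie in $\Phi$. Hence $\Phi$ generates a face of $G$ that meets $\Gamma$ in $\Phi$. Thus faces of $\Gamma$ correspond to nonempty faces of $G$, and rank corresponds to dimension. Each face of $G$ is determined by a lattice point in its relative interior, so there are countably many.

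For $p\in\C(\I)$, let $F_p$ be the smallest face of $G$ containing $(p,1)$. Its slice at height $1$ is the smallest face of $\C(\I)$ containing $p$, and has dimension $\dim F_p-1$. Every nonzero face of $G$ containing no $(e_i,0)$ is of the form $F_p$. Finally, $(e_i,0)\in F_p$ if and only if $p-\delta e_i\in\C(\I)$ for some $\delta>0$. By Lemma \ref{lem.minimal}, $F_p$ contains no $(e_i,0)$ exactly when its slice is bounded. This proves the formula, with the zero face accounting for the case $\ell(\I)=0$.
\end{proof}

If $\I$ is Noetherian, then $\C(\I)=\Delta(\I)$ and we recover \cite[Theorem 4.1]{HN}. The next example shows that no construction based on the values of a fixed flag, however general, computes $\ell(\I)$ for all families.

\begin{example}\label{ex.two}
In $\kk[x,y]$, consider the graded families of $\mm$-primary ideals given for $k\ge1$ by
$$I_k=(x^ay^b:a+2b\ge3k,\ 2a+b>3k),\qquad J_k=(x^ay^b:3a+2b>6k).$$
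The limiting body of $\I$ has a bounded face of dimension $1$, namely the half-open segment from $(1,1)$ to $(3,0)$. That of $\J$ has no minimal point. By Theorem \ref{thm.monomial}, $\ell(\I)=2$ and $\ell(\J)=0$.

Both $I_k$ and $J_k$ vanish in degrees $d\le2k$. In degree $d>2k$, each has the form $x^\alpha y^\beta\,\kk[x,y]_{e-1}$ with $e=\min\{3d-6k,\,d+1\}$. Let $x_1,x_2$ be a linear flag with $x_2$ proportional to neither $x$ nor $y$. The values of either component are then the points $(d-j,j)$ with $0\le j<e$. So $v(I_k)=v(J_k)$ for all $k$, although the flag is transversal to both families.
\end{example}

We therefore allow all valuations, of any rank. From now on $R$ is an arbitrary Noetherian local domain.

\begin{definition}\label{def.lowest}
Let $v$ be a valuation of $K$ dominating $R$, with value group $G_v$, and let $\mu>0$ be its least value on $\mm$. Let $H_v\subseteq G_v\otimes\QQ$ be the convex subgroup of all $a$ with $ma\prec\mu$ for every $m\in\ZZ$. The \emph{lowest face} $\Lambda_v(\I)$ is the set of points of $\bigcup_{k\ge1}\frac1kv(I_k)$ whose class modulo $H_v$ is least. It is empty if there is no least class. Its dimension is that of its affine span over $\QQ$, and $\dim\emptyset=-1$.
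\end{definition}

By Abhyankar's inequality, $G_v\otimes\QQ$ has dimension at most $n$. So the maximum below exists.

\begin{theorem}\label{thm.general}
Let $\I$ be a graded family of nonzero ideals in a Noetherian local domain $R$, and let $v$ range over all valuations dominating $R$. Then
$$\ell(\I)\le\max_v\dim\Lambda_v(\I)+1,$$
with equality if $\kappa$ is uncountable or $\I$ is Noetherian.
\end{theorem}

\begin{proof}
Let $\tau$ be the supremum of $\trdeg_\kappa\R(\I)/\pp$ over the homogeneous primes $\pp\supseteq\mm\R(\I)$. We first show that
\begin{equation}\label{eq.tau}
\tau=\max_v\dim\Lambda_v(\I)+1.
\end{equation}

Suppose that $\Lambda_v(\I)$ contains $r\ge1$ affinely independent points. Taking powers, write them as $v(f_i)/k$ with $f_1,\dots,f_r\in I_k$ for a common $k$. Let $\bar v$ be $v$ modulo $H_v$, and let $\bar a$ be the class of these points. Then $\bar v\succeq m\bar a$ on $I_m$ for all $m\ge0$. Hence
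$$\pp=\bigoplus_{m\ge0}\{f\in I_m:\bar v(f)\succ m\bar a\}\,t^m$$
is a homogeneous prime with degree zero part $\mm$. Distinct monomials of degree $m$ in $f_1,\dots,f_r$ have distinct values under $v$, and all these values have class $mk\bar a$. So a nonempty sum of such monomials with unit coefficients has $\bar v$-value $mk\bar a$. Thus the elements $f_it^k$ are algebraically independent modulo $\pp$, and $\tau\ge r$.

Conversely, suppose that $\trdeg_\kappa\R(\I)/\pp\ge r\ge1$. There are $k\ge1$ and $f_1,\dots,f_r\in I_k$ such that the $f_it^k$ are algebraically independent modulo $\pp$. Let $O\subseteq K$ be the local ring of $\Proj\R(\I)$ at $\pp$, and let $u$ be a valuation of $K$ dominating $O$. Then $u$ dominates $R$. The fractions $f_i/f_1$, for $2\le i\le r$, are units of $O$ with algebraically independent residues. For $g\in I_m$ we have $g^k/f_1^m\in O$. So the common value $u(f_i)/k$ is the least element of $\bigcup_m\frac1mu(I_m)$.

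Choose a valuation of the residue field of $u$ that is trivial on $\kappa$ and gives these $r-1$ residues $\QQ$-linearly independent values. Let $v$ be its composite with $u$. Then $v$ dominates $R$, and the kernel of $G_v\to G_u$ lies in $H_v$. The points $v(f_i)/k$ therefore lie in $\Lambda_v(\I)$, and they are affinely independent. This proves \eqref{eq.tau}.

The minimal primes of $\mm\R(\I)$ are homogeneous, and the dimension of a domain over $\kappa$ is at most its transcendence degree. Hence $\ell(\I)\le\tau$. If $\I$ is Noetherian, the quotients $A=\R(\I)/\pp$ are finitely generated over $\kappa$, so equality holds.

Finally, let $\kappa$ be uncountable. We use a standard argument. Choose a transcendence basis $y_1,\dots,y_r\in A$ and put $B=\kappa[y_1,\dots,y_r]$. Since $A$ is countably generated, there is a countable multiplicative set $W\subseteq B\setminus\{0\}$ such that $W^{-1}A$ is integral over $W^{-1}B$. There is a point of $\kappa^r$ at which no element of $W$ vanishes, so $\dim W^{-1}B=r$. Hence $\dim A\ge\dim W^{-1}A=r$, and $\ell(\I)=\tau$.
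\end{proof}

The hypothesis on the residue field cannot be removed.

\begin{example}\label{ex.countable}
Let $\kk$ be countable and $n\ge4$. Let $B=\kk[x_1,\dots,x_{n-1}]$, and let $R$ be the localization of $B[z]$ at the origin. Inverting all nonzero forms of $B$ gives $L[T,T^{-1}]$, where $T=x_1$ and $L$ is the field of fractions of degree zero.

We construct a graded ring $A=B[b_1,b_2,\dots]\subseteq L[T]$ together with homogeneous elements $a_j\in L[T]$ of strictly increasing positive degrees. At step $j$, take a pair $(g_j,h_j)$ of nonzero homogeneous elements of positive degree in $B[b_1,\dots,b_{j-1}]$. Choose a nonzero form $c_j\in B$ with $c_j(a_1+\dots+a_{j-1})\in B$, and put
$$b_j=h_j^{m_j}/g_j,\qquad a_j=b_j/c_j.$$
Here $m_j$ is so large that $\deg a_j$ is positive and exceeds the preceding degrees. All these rings are countable, so we can arrange that every such pair of elements of $A$ is used at some step.

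A prime of $A$ that contains a nonzero homogeneous element then equals the maximal ideal $A_+$. All other primes survive in $L[T,T^{-1}]$, so they have height at most one. Thus $\dim A\le2$, whereas $\trdeg_\kk A=n-1$.

Define $\phi:R\to L[[T]]$ to be the inclusion on $B$, with $\phi(z)=\sum_ja_j$. The ideals
$$I_k=\phi^{-1}\big(A_k+T^{k+1}L[[T]]\big)$$
form a graded family with $\mm^{k+1}\subseteq I_k\subseteq\mm$ for $k\ge1$. Sending $ft^k$ to the degree $k$ term of $\phi(f)$ defines a graded homomorphism $\R(\I)\to A$ that kills $\mm$. It is surjective, because $b_j$ is the lowest term of $\phi\big(c_jz-c_j(a_1+\dots+a_{j-1})\big)$.

If $k\ge1$ and $ft^k$ lies in the kernel, then $\phi(f^{k+1})$ has order at least $(k+1)^2>k(k+2)$. So $f^{k+2}\in\mm I_{k(k+2)}$. The kernel is therefore the radical of $\mm\R(\I)$. By \eqref{eq.tau}, we conclude that
$$\ell(\I)=\dim A\le2<n-1=\max_v\dim\Lambda_v(\I)+1.$$
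\end{example}

\begin{thebibliography}{HNN}

\bibitem[BS]{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987), 1--11.

\bibitem[BA]{BA} C. Bivi\`a-Ausina, \emph{The analytic spread of monomial ideals}, Comm. Algebra 31 (2003), 3487--3496.

\bibitem[BLQ]{BLQ} H. Blum, Y. Liu and L. Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. 160 (2024).

\bibitem[Cu1]{Cu} S. D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem[Cu2]{Cu26} S. D. Cutkosky, \emph{A general theorem on the analytic spread and associated primes of divisorial filtrations}, arXiv:2611.21873.

\bibitem[CS]{CS} S. D. Cutkosky and P. Sarkar, \emph{Analytic spread of filtrations and symbolic algebras}, arXiv:2104.14463.

\bibitem[DRT]{DRT} S. Das, S. Roy and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded ideals}, preprint, 2024.

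\bibitem[DT]{DT} S. Das and H. L. Truong, \emph{Density functions for filtrations of graded ideals}, arXiv:2609.18335.

\bibitem[FKL]{FKL} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\RR$-divisors}, Michigan Math. J. 65 (2016), 371--387.

\bibitem[HN]{HN} H. T. H\`a and T. T. Nguy\~{\^e}n, \emph{Newton-Okounkov body, Rees algebra, and analytic spread of graded families of monomial ideals}, arXiv:2111.00681.

\bibitem[HNN]{HNN} H. T. H\`a, H. D. Nguyen and T. T. Nguy\~{\^e}n, \emph{Asymptotic regularity of graded families of ideals}, arXiv:2501.07710.

\bibitem[HHT]{HHT} J. Herzog, T. Hibi and N. V. Trung, \emph{Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. 210 (2007), 304--322.

\bibitem[Hu]{Hu} H. Hu, \emph{Graded families of ideals and convex regions}, arXiv:2607.05556.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

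\bibitem[KK1]{KK12} K. Kaveh and A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem[KK2]{KK14} K. Kaveh and A. G. Khovanskii, \emph{Convex bodies and multiplicities of ideals}, Proc. Steklov Inst. Math. 286 (2014), 268--284.

\bibitem[KLM]{KLM} A. K\"uronya, V. Lozovanu and C. Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. 229 (2012), 2622--2639.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[May]{May} S. Mayes, \emph{The limiting polytope of the generic initial system of a complete intersection}, arXiv:1202.1317.

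\bibitem[Ok]{Ok} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem[Sw]{Sw} I. Swanson, \emph{Powers of ideals. Primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. 307 (1997), 299--313.

\end{thebibliography}

\end{document}
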